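\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{step}{Step}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}_X}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Equivariant Szeg\"{o} kernel asymptotics for $U(2)$ by Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U(2)$ act on a polarized projective manifold with nowhere vanishing moment
map. Galasso and Paoletti found the near-diagonal asymptotic expansion of the
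Szeg\"{o} kernel of the isotypical component of weight $k\bn$, as
$k\to+\infty$. We give a short proof, which needs no stationary phase expansion.
The kernel is the integral, over a hypersurface in the Lie algebra, of the
Fourier transform of a Schwartz function. This integral is smooth in $k^{-1/2}$,
and the expansion is its Taylor series. The accompanying decay and dimension
estimates follow quickly.
\end{abstract}

\section{Introduction}

A compact group of symmetries of a positive line bundle splits the associated
Hardy space into isotypical components. Following Guillemin and Sternberg
\cite{gs}, one may ask how these behave when the weight goes to infinity along a
ray. Their reproducing kernels were studied in \cite{p1} for tori, in \cite{gp}
for $U(2)$, and in \cite{p2} for more general groups. Our purpose is to give a
simpler proof of the main result of Galasso and Paoletti, the asymptotic
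expansion in Theorems 1.4 and 1.5 of \cite{gp}. We first fix the notation.

Let $A$ be a positive Hermitian line bundle, with curvature $-2\imath\,\omega$,
on a connected projective manifold $M$ of complex dimension $d$. The unit circle
bundle $\pi:X\to M$ of $A^\vee$ has a connection form $\alpha$ with
$\dd\alpha=2\pi^*\omega$. We give $M$ its K\"{a}hler metric $\rho$, and we give
$X$ the metric $\alpha^2+\pi^*\rho$ and the volume form
$\dd V_X=(2\pi)^{-1}\alpha\wedge\pi^*\omega^d/d!$. Functions on $M$ are also
regarded as functions on $X$, and $m$ always stands for $\pi(x)$. The Szeg\"{o}
projector onto the Hardy space is $\Pi:L^2(X)\to H(X)$.

Set $G=U(2)$, and identify its Lie algebra $\fg$ with $\fg^\vee$ by
$\br{\xi,\eta}=\mathrm{trace}(\xi\,\overline{\eta}^t)$. Suppose that $G$ acts on
$X$, preserving $\alpha$ and the CR structure, and lifting a holomorphic
Hamiltonian action on $(M,2\omega)$ with moment map $\Phi:M\to\fg$. The vector
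fields induced by $\xi\in\fg$ then satisfy
\begin{equation}\label{eq:moment}
\alpha(\xi_X)=-\br{\Phi,\xi},\qquad \dd\br{\Phi,\xi}=2\,\omega(\xi_M,\cdot),
\end{equation}
and $G$ acts on $H(X)$ by $(g\cdot s)(x)=s(g^{-1}x)$.

For integers $\nu_1>\nu_2$, the irreducible representation
$\det^{\nu_2}\otimes\,\mathrm{Sym}^{\nu_1-\nu_2-1}(\mathbb{C}^2)$ is labelled by
$\bn=(\nu_1,\nu_2)$. Its dimension is $d_{\bn}=\nu_1-\nu_2$, and its character
at a matrix with eigenvalues $t_1,t_2$ is
\begin{equation}\label{eq:character}
\chi_{\bn}=\frac{t_1^{\nu_1}t_2^{\nu_2}-t_1^{\nu_2}t_2^{\nu_1}}{t_1-t_2}.
\end{equation}
Let $\Pi_{\bn}$ be the projector onto the corresponding isotypical component
$H(X)_{\bn}$. \emph{We assume throughout that $0\notin\Phi(M)$.} Then
$H(X)_{\bn}$ is finite dimensional (\S 2 of \cite{p1}), so the kernel
$\Pi_{\bn}(x,y)$ is smooth. We fix $\bn$ and study $\Pi_{k\bn}$ as
$k\to+\infty$.

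\begin{defn}
Write $D_{\bn}$ for the diagonal matrix with entries $\nu_1,\nu_2$, and put
$\bn_\perp=(-\nu_2,\nu_1)$. Let $\cO\subset\fg$ be the adjoint orbit of
$\imath D_{\bn}$, and consider the compact sets
$$
M_{\cO}:=\Phi^{-1}(\mathbb{R}_+\cdot\cO),\qquad X_{\cO}:=\pi^{-1}(M_{\cO}).
$$
For $m$ near $M_{\cO}$ we have $\Phi(m)=\imath\,gD_{(\mu_1,\mu_2)}g^{-1}$ with
$g\in G$ and $\mu_1>\mu_2$. Define smooth functions $\eta_m,n_m\in\fg$ and
$\lambda,\delta,\sigma\in\mathbb{R}$ of $m$ by
\begin{gather*}
\eta_m:=\imath\,gD_{\bn}g^{-1},\qquad
n_m:=\imath\,gD_{\bn_\perp}g^{-1}/\|\bn\|,\\
\Phi(m)=\lambda\,\eta_m+\delta\,n_m,\qquad \sigma:=\|(n_m)_X(x)\|.
\end{gather*}
\end{defn}

The decomposition
\begin{equation}\label{eq:splitting}
\fg=\mathbb{R}\,\eta_m\oplus T_{\eta_m}\cO\oplus\mathbb{R}\,n_m
\end{equation}
is orthogonal. Thus $n_m$ is a unit normal to the cone $\mathbb{R}_+\cdot\cO$,
and $\delta$ is the signed distance from $\Phi(m)$ to the cone. On $M_{\cO}$ we
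have $\delta=0$ and $\lambda=\|\Phi(m)\|/\|\bn\|$, while
$1/\sigma=1/\|(n_m)_M(m)\|$ is the function $\mathcal{D}_{\bn}(m)$ of \cite{gp}.

\begin{defn}
Let $\fg_M(m)^\perp\subseteq T_mM$ be the space of vectors orthogonal to all the
$\xi_M(m)$, $\xi\in\fg$, for both $\rho$ and $\omega$. As in \cite{sz}, put
$$
\psi_2(\bv_1,\bv_2):=-\imath\,\omega_m(\bv_1,\bv_2)-\tfrac12\|\bv_1-\bv_2\|^2.
$$
\end{defn}

We write $x+(\theta,z)$, with $z\in T_mM\cong\mathbb{C}^d$, for Heisenberg local
coordinates centered at $x$ \cite{sz}, and $x+z$ when $\theta=0$. They are taken
from finitely many families depending smoothly on the center. We also write
$\br{w}:=1+\|w\|$.

\begin{thm}\label{thm:main}
Suppose that $G$ acts freely on $X_{\cO}$. Then $X_{\cO}$ has a neighborhood $U$
with the following property. Fix $C>0$ and integers $N,L\ge0$. As $k\to+\infty$,
uniformly in $x\in U$ and in $\bv=(\bv_1,\bv_2)$ with
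$\bv_1,\bv_2\in\fg_M(m)^\perp$ and $\|\bv\|\le Ck^{1/6}$, we have
\begin{multline*}
\Pi_{k\bn}\Big(x+\frac{\bv_1}{\sqrt k},\,x+\frac{\bv_2}{\sqrt k}\Big)
=\frac{1}{\sqrt2\,\pi\,\lambda\|\bn\|\,\sigma}
\Big(\frac{k}{\pi\lambda}\Big)^{d-1/2}\\
\cdot\Bigg[e^{\frac1\lambda\left(\psi_2(\bv_1,\bv_2)-\frac{\tau^2}{2\sigma^2}\right)}
\sum_{0\le j<N}k^{-j/2}P_j(x;\tau,\bv)
+O\Big(\frac{\br{\bv}^{3N}}{k^{N/2}\br{\tau}^{L}}\Big)\Bigg],
\end{multline*}
where $\tau:=\sqrt k\,\delta(m)$. Here $P_0=1$, and $P_j$ is a polynomial in
$(\tau,\bv)$ of parity $(-1)^j$ and of degree at most $3j$ in $\bv$. Its
coefficients are bounded on $U$, and $P_j(x;\tau,0)$ is smooth in $x$.
\end{thm}

The main result of \cite{gp} is the case $\tau=0$.

\begin{cor}\label{cor:main}
Suppose that $G$ acts freely on $X_{\cO}$, and fix $C>0$ and
$\epsilon\in(0,1/6)$. Uniformly in $x\in X_{\cO}$ and in
$\bv_1,\bv_2\in\fg_M(m)^\perp$ of norm at most $Ck^\epsilon$,
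\begin{multline*}
\Pi_{k\bn}\Big(x+\frac{\bv_1}{\sqrt k},\,x+\frac{\bv_2}{\sqrt k}\Big)
\sim\frac{1}{\sqrt2\,\pi}\,\frac{\mathcal{D}_{\bn}(m)}{\|\Phi(m)\|^{d+1/2}}
\Big(\frac{k\|\bn\|}{\pi}\Big)^{d-1/2}\\
\cdot e^{\psi_2(\bv_1,\bv_2)/\lambda}
\Big[1+\sum_{j\ge1}k^{-j/2}P_j(x;0,\bv)\Big].
\end{multline*}
The error after $N$ terms is $O(k^{d-1/2-N(1/2-3\epsilon)})$. For $\bv=0$, only
integer powers of $k$ occur in the bracket.
\end{cor}

\begin{rem}
In \cite{gp} the bracket is written $1+\sum_jk^{-j/4}a_j$, with
$\deg a_j\le\lceil 3j/2\rceil$. Thus $a_{2j}=P_j$ and $a_{2j+1}=0$. The
hypotheses made there on the maximal torus and on $\nu_1+\nu_2$ are not needed.
One constant has to be corrected: the arXiv version of \cite{gp} has
$D_{G/T}=(2\pi)^{-1/2}\mathrm{vol}(S^3)^{-1}$ where we have $1/\pi$. The value
$1/\pi$ agrees with Example 2.3 of \cite{p2}, and we confirm it in
\S\ref{sec:example}.
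\end{rem}

The same tools give the other asymptotic statements of \cite{gp}. The next
theorem contains Theorems 1.1 and 1.3 of that paper, because $|\Pi_{k\bn}(x,y)|$
is symmetric and the set $G\cdot X^T_{\bn}$ used there contains $X_{\cO}$.

\begin{thm}\label{thm:decay}
Fix $C,\epsilon>0$. Then $\Pi_{k\bn}(x,y)=O(k^{-\infty})$, uniformly in each of
the following ranges:
\begin{enumerate}
\item $\dist(x,G\cdot y)\ge Ck^{\epsilon-1/2}$;
\item $x$ in a compact subset of $X\setminus X_{\cO}$;
\item $\dist(x,X_{\cO})\ge Ck^{\epsilon-1/2}$, provided that $G$ acts freely on
$X_{\cO}$.
\end{enumerate}
\end{thm}

The last theorem contains Theorem 1.6 of \cite{gp}, with the same correction of
$D_{G/T}$. The \emph{outer region} considered there is the set of $m\in M$ such
that no conjugate of $-\imath\,\Phi(m)$ under $G$ has its diagonal in
$\mathbb{R}_+\cdot\bn$.

\begin{thm}\label{thm:dimension}
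Suppose that $G$ acts freely on $X_{\cO}$. Let $M'\subset M$ be an open set that
coincides near $M_{\cO}$ with $\{\delta>0\}$ or with $\{\delta<0\}$. Then
$\int_{\pi^{-1}(M')}\Pi_{k\bn}(x,x)\,\dd V_X$ has an asymptotic expansion in
descending powers of $k^{1/2}$, with leading term
$$
\frac{1}{4\pi}\Big(\frac{k\|\bn\|}{\pi}\Big)^{d-1}
\int_{M_{\cO}}\frac{\mathcal{D}_{\bn}}{\|\Phi\|^{d}}\,\dd V_{M_{\cO}}.
$$
If $\nu_1+\nu_2\neq0$, the outer region is such a set.
\end{thm}

We end the introduction by comparing our proof with the earlier ones. All of them
start from the parametrix of Boutet de Monvel and Sj\"{o}strand \cite{bs}, which
is the only deep result that we use. In \cite{gp} it is combined with the Weyl
integration formula. The resulting integral over the flag manifold is
degenerate, with a quartic exponent and a vanishing amplitude, and this is the
source of the powers of $k^{1/4}$. The closest work, and the simplest earlier
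proof that we know, is Paoletti's \cite{p2}. He removed the degeneracy by means
of Kirillov's character formula \cite{k}, and then applied stationary phase. We
take the use of Kirillov's formula from him. The parity of the coefficients and
the Gaussian decay on both sides of $X_{\cO}$ are also in \cite{p2}, which covers
more groups and more displacements than we do.

What we simplify is the analysis of the integral. We integrate first over the
whole Lie algebra, which produces the Fourier transform of a Schwartz function.
The remaining variables parametrize a hypersurface in $\fg$, which flattens to
the hyperplane $n_m^\perp$ as $h=k^{-1/2}\to0$. Both the function and the
hypersurface are smooth in $h$, so the expansion and its remainder come from
Taylor's formula in one variable. By Fourier inversion, the leading term is a
Gaussian integral over the line $\mathbb{R}\,n_m$. There are no cut-offs
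depending on $k$, no Hessian to compute, and no stationary phase expansion to be
integrated term by term. No separate argument is needed for the decay transverse
to $X_{\cO}$.

The method is modelled on the proof of local limit theorems by characteristic
functions; see \cite{zz} for related arguments with Bergman kernels. The positive
majorant in \S\ref{sec:decay} adapts a familiar device of spectral asymptotics
\cite{h1}.

\section{An example}\label{sec:example}

This section serves only to check the constant. Let $A$ be the hyperplane bundle
on $M=\mathbb{P}^2$, so that $X=S^5\subset\mathbb{C}^2\oplus\mathbb{C}$, and let
$g\cdot(z,w)=(\overline g\,z,\overline{\det g}\;w)$. Then
$-\imath\,\Phi=\overline z\,z^t+|w|^2I_2$ has eigenvalues $1$ and $|w|^2$. Take
$\nu_1>\nu_2>0$ and put $s=\nu_2/\nu_1$. The action is free on
$X_{\cO}=\{|w|^2=s\}$, where $\lambda=1/\nu_1$ and
$$
\|\Phi\|^2\sigma^2=\lambda^2\left[\nu_2^2(1-s)+(\nu_1-\nu_2)^2s\right]=s(1-s).
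$$
The space $H(X)_{k\bn}$ consists of the products of $w^{k\nu_2}$ with the forms
of degree $kd_{\bn}-1$ in $z$. Summing over an orthonormal basis of monomials and
using Stirling's formula, we find on $X_{\cO}$
$$
\Pi_{k\bn}(x,x)
=\frac{(k\nu_1+1)!\,(1-s)^{kd_{\bn}-1}s^{k\nu_2}}{\pi^2\,(kd_{\bn}-1)!\,(k\nu_2)!}
\sim\frac{(k\nu_1/\pi)^{3/2}}{\sqrt2\,\pi\sqrt{s(1-s)}}.
$$
This is the leading term in Corollary \ref{cor:main}.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminaries}

We write $R_l$ for any smooth function vanishing to order $l$ at the origin, with
derivatives bounded uniformly in $x$.

\subsubsection{The Szeg\"{o} kernel}

We use the theorem of \cite{bs} in the form given for circle bundles in
\cite{z}, \cite{bsz} and \cite{sz}, writing the classical symbol as a smooth
function of $1/t$. There are $\psi\in\mathcal{C}^\infty(X\times X)$ and
$a\in\mathcal{C}^\infty(X\times X\times[0,1])$ such that, up to a smooth kernel,
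\begin{equation}\label{eq:parametrix}
\Pi(x,y)=\int_1^{+\infty}e^{\imath t\psi(x,y)}\,t^d\,a(x,y,1/t)\,\dd t,
\qquad a(x,x,0)=\pi^{-d}.
\end{equation}
For some $c>0$, the phase satisfies
\begin{equation}\label{eq:psi}
\psi(x,x)=0,\quad \dd_{(x,x)}\psi=(\alpha_x,-\alpha_x),\quad
\Im\psi(x,y)\ge c\,\dist(x,y)^2.
\end{equation}
In Heisenberg coordinates centered at $x$,
\begin{align}
\imath\,\psi\big(x+(\theta,z),x+z'\big)
&=\imath\,\theta-\tfrac12\theta^2+\psi_2(z,z')+R_3(\theta,z,z'),\label{eq:hlc}\\
\alpha&=\dd\theta+\omega_m(z,\dd z)+O(\|z\|^2).\label{eq:alpha}
\end{align}

We need the Taylor expansion of $\psi$ along the action; similar computations
appear in \cite{p1}.

\begin{lem}\label{lem:taylor}
For small $\xi\in\fg$ and $\bv_1,\bv_2\in\fg_M(m)^\perp$, set
$$
\varphi(\xi,\bv):=\imath\,\psi\big(e^{-\xi}(x+\bv_1),x+\bv_2\big)
-\imath\,\br{\Phi(m),\xi}.
$$
Then $\varphi(\xi,\bv)=\psi_2(\bv_1,\bv_2)-\frac12\|\xi_X(x)\|^2+R_3(\xi,\bv)$.
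\end{lem}

\begin{proof}
Write $e^{-t\xi}(x+\bv_1)=x+(\theta(t),z(t))$ for $0\le t\le1$. Then
$z(t)=\bv_1-t\,\xi_M(m)+R_2$. Since $\omega_m(\xi_M,\bv_1)=0$, we get
$\omega_m(z,\dot z)=R_3$. By (\ref{eq:moment}), the value of $\alpha$ on the
velocity of the curve is constant, and equal to
$\br{\Phi(x+\bv_1),\xi}=\br{\Phi(m),\xi}+R_3$. Hence
$\theta(1)=\br{\Phi(m),\xi}+R_3$ by (\ref{eq:alpha}). Now substitute in
(\ref{eq:hlc}), and use
\begin{align*}
\psi_2(\bv_1-\xi_M(m),\bv_2)&=\psi_2(\bv_1,\bv_2)-\tfrac12\|\xi_M(m)\|^2,\\
\|\xi_X(x)\|^2&=\br{\Phi(m),\xi}^2+\|\xi_M(m)\|^2.\qedhere
\end{align*}
\end{proof}

\subsubsection{Characters}

For a distribution $f$ on $G$, put
$\cL_k(f):=d_{k\bn}\int_G\overline{\chi_{k\bn}}\,f\,\dd g$, where $\dd g$ is the
Haar probability measure. The usual formula for an isotypical projector reads
\begin{equation}\label{eq:projector}
\Pi_{k\bn}(x,y)=\cL_k(f_{x,y}),\qquad f_{x,y}(g):=\Pi(g^{-1}x,y).
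\end{equation}
Here $f_{x,y}$ is a distribution on $G$ depending smoothly on $(x,y)$. Indeed, as
$\Phi\ne0$, (\ref{eq:moment}) and (\ref{eq:psi}) show that the phase
$\psi(g^{-1}x,y)$ has non-zero differential in $g$ wherever it is real.

The character $\chi_{k\bn}$ has unit $L^2$-norm, and is an eigenfunction of the
Laplacian of $G$ with eigenvalue $k^2\|\bn\|^2+O(k)$. Therefore, for smooth $f$,
any $N$, and large $k$,
\begin{equation}\label{eq:smooth}
|\cL_k(f)|\le C_N\,k^{1-2N}\,\|f\|_{\mathcal{C}^{2N}}.
\end{equation}

For $U(2)$, Kirillov's formula reduces to the theorem of Archimedes on the area
of a spherical zone. Let $\dd\xi$ and $\dd\eta$ be the Euclidean measures on
$\fg$ and $\cO$.

\begin{lem}\label{lem:kirillov}
There is a smooth function $\mathcal{J}$ near $0\in\fg$, with $\mathcal{J}(0)=1$,
such that for all $k\ge1$ and all $f$ supported near the identity
$$
\cL_k(f)=\frac{k^2}{(2\pi)^4}\int_{\cO}\int_{\fg}
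e^{-\imath k\br{\eta,\xi}}f(e^\xi)\,\mathcal{J}(\xi)\,\dd\xi\,\dd\eta.
$$
\end{lem}

\begin{proof}
The orbit $\cO$ is a round sphere with poles $\imath D_{(\nu_1,\nu_2)}$ and
$\imath D_{(\nu_2,\nu_1)}$, so its area is $2\pi d_{\bn}^2$. If
$\xi=\imath D_{(\vartheta_1,\vartheta_2)}$, then by Archimedes' theorem
$\br{\cdot,\xi}$ is uniformly distributed between its values at the poles.
Comparing with (\ref{eq:character}), we get
$$
d_{k\bn}\,\chi_{k\bn}(e^\xi)=\frac{k^2}{2\pi}\cdot
\frac{\imath(\vartheta_1-\vartheta_2)}{e^{\imath\vartheta_1}-e^{\imath\vartheta_2}}
\int_{\cO}e^{\imath k\br{\eta,\xi}}\,\dd\eta.
$$
By invariance, this holds for any small $\xi$ with eigenvalues
$\imath\vartheta_1,\imath\vartheta_2$. The second fraction is symmetric and
analytic in the eigenvalues, hence smooth in $\xi$, and equals $1$ at $\xi=0$.
Finally, $G$ is doubly covered by $SU(2)\times U(1)$, a product of a $3$-sphere
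and a circle of radius $\sqrt2$, so its volume is $8\pi^3$. Thus
$\dd g=(2\pi)^{-3}\dd\xi$ at $\xi=0$.
\end{proof}

\subsubsection{An integral formula}

Let $\varrho\in\mathcal{C}^\infty(G)$ be supported near the identity. Insert
(\ref{eq:parametrix}) in Lemma \ref{lem:kirillov}, put $t=ku$, and discard the
smooth remainder by (\ref{eq:smooth}). Uniformly in $x$ and $y$, we obtain
\begin{equation}\label{eq:integral}
\cL_k(\varrho f_{x,y})=k^{d+3}\int_{\cO}\int_{1/k}^{+\infty}
K_k(u,\eta)\,\dd u\,\dd\eta+O(k^{-\infty}),
\end{equation}
where
$$
K_k(u,\eta):=\frac{u^d}{(2\pi)^4}\int_{\fg}
e^{\imath k[u\psi(e^{-\xi}x,y)-\br{\eta,\xi}]}\,
a\Big(e^{-\xi}x,y,\frac1{ku}\Big)\varrho(e^\xi)\mathcal{J}(\xi)\,\dd\xi.
$$

\begin{lem}\label{lem:parts}
Fix $c>0$. Suppose that the support of $\varrho$, and the distances of $x$ and
$y$ from a point $x_0\in X$, are small enough in terms of $c$. Then
$K_k(u,\eta)=O\big((k+ku)^{-\infty}\big)$, uniformly for
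\begin{equation}\label{eq:far}
\|\eta-u\,\Phi(x_0)\|\ge c\,(1+u).
\end{equation}
\end{lem}

\begin{proof}
The phase in square brackets, divided by $1+u$, is bounded in
$\mathcal{C}^\infty$ and has non-negative imaginary part. By (\ref{eq:moment})
and (\ref{eq:psi}), its gradient in $\xi$ is within $c/2$ of
$(u\,\Phi(x_0)-\eta)/(1+u)$, so it has norm at least $c/2$. Each integration by
parts in $\xi$ therefore gains a factor $(k+ku)^{-1}$ (Theorem 7.7.1 of
\cite{h2}).
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $h=k^{-1/2}$, $x_j=x+h\bv_j$ and $n=n_m$. All the estimates below are uniform
for $x$ near $X_{\cO}$.

Lemma \ref{lem:parts} directs attention to the part near the origin of the
hypersurface swept out by $\eta-u\,\Phi(m)$. We write that part as a graph over
$n^\perp$. Let $p$ be the orthogonal projection of $\eta-u\,\Phi(m)$ to
$n^\perp$. At $(u,\eta)=(1/\lambda,\eta_m)$ we have $p=0$ and
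$\dd p=\dd\eta-\lambda\,\eta_m\,\dd u$. By (\ref{eq:splitting}), this
differential is an isomorphism with Jacobian $\lambda\|\bn\|$. Hence $p$ is a
local coordinate on $\mathbb{R}_+\times\cO$, ranging in a ball of radius
independent of $x$, and
\begin{equation}\label{eq:graph}
\eta-u\,\Phi(m)=p+\big(\kappa(p)-\delta\,u(p)\big)\,n,\qquad
\kappa(p):=\br{\eta(p),n}=R_2(p).
\end{equation}
Fix a cut-off function of $\|p\|$, supported in this ball and equal to $1$ near
$0$. Write its product with $\dd u\,\dd\eta$ as $\beta(p)\,\dd p$. Thus
\begin{equation}\label{eq:origin}
u(0)=1/\lambda,\qquad\beta(0)=1/(\lambda\|\bn\|).
\end{equation}

Let $\varrho$ be equal to $1$ near the identity, with small support independent
of $k$. Define a compactly supported function of $\zeta\in\fg$, and its Fourier
transform, by
\begin{align*}
F_{h,u,\bv}(\zeta)&:=e^{u\,\varphi(h\zeta,h\bv)/h^2}\,u^d\,
a\big(e^{-h\zeta}x_1,x_2,h^2/u\big)\,\varrho(e^{h\zeta})\,\mathcal{J}(h\zeta),\\
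\widehat F_{h,u,\bv}(Q)&:=\frac1{(2\pi)^4}\int_{\fg}
e^{-\imath\br{Q,\zeta}}F_{h,u,\bv}(\zeta)\,\dd\zeta.
\end{align*}

\begin{step}\label{step:formula}
We have $\Pi_{k\bn}(x_1,x_2)=k^{d-1/2}\,I(h,\tau,\bv)+O(k^{-\infty})$, where
\begin{equation}\label{eq:I}
\begin{split}
I(h,\tau,\bv)&:=\int_{n^\perp}\widehat F_{h,u(hq),\bv}(Q)\,\beta(hq)\,\dd q,\\
Q&:=q+\big(\kappa(hq)/h-\tau\,u(hq)\big)\,n.
\end{split}
\end{equation}
\end{step}

If $x\in X_{\cO}$, then $(1/\lambda,\eta_m)$ is the only zero of
$\eta-u\,\Phi(m)$ on $[0,+\infty)\times\cO$. By compactness, and because
$\Phi\neq0$, there is $c>0$ such that (\ref{eq:far}) holds with $x_0=x$ wherever
the cut-off in $p$ differs from $1$, for all $x$ near $X_{\cO}$. Take the support
of $\varrho$ as small as Lemma \ref{lem:parts} requires. Since the action is free
on $X_{\cO}$, for $x$ in a small enough neighborhood $U$ and large $k$ the points
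$g^{-1}x_1$ and $x_2$ stay a fixed distance apart on the support of $1-\varrho$.
Hence $(1-\varrho)f_{x_1,x_2}$ is bounded in $\mathcal{C}^\infty(G)$, and
contributes $O(k^{-\infty})$ to (\ref{eq:projector}) by (\ref{eq:smooth}). Now
(\ref{eq:integral}) and Lemma \ref{lem:parts}, applied at $(x_1,x_2)$, give
$$
\Pi_{k\bn}(x_1,x_2)=k^{d+3}\int_{n^\perp}K_k\big(u(p),\eta(p)\big)\,\beta(p)\,\dd p
+O(k^{-\infty}).
$$
The substitution $\xi=h\zeta$ shows that
$K_k(u,\eta)=h^4\,\widehat F_{h,u,\bv}\big((\eta-u\,\Phi(m))/h\big)$. Using
(\ref{eq:graph}) with $\delta=h\tau$, and substituting $p=hq$, we obtain Step
\ref{step:formula}.

From now on we treat $h$, $\tau$ and $\bv$ as independent variables, with $|h|$
small and $|h|\br{\bv}^3$ bounded. The variable $u$ stays in a compact subset of
$(0,+\infty)$.

\begin{step}\label{step:smooth}
The function $I$ extends smoothly across $h=0$, and
$\partial_h^NI=O\big(\br{\bv}^{3N}\br{\tau}^{-L}\big)$ for all $N$ and $L$.
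\end{step}

Put $w=(\zeta,\bv)$. By Lemma \ref{lem:taylor}, the exponent
$E:=\varphi(hw)/h^2$ satisfies
\begin{equation}\label{eq:E}
\begin{split}
E&=\int_0^1(1-t)\,\varphi''(thw)(w,w)\,\dd t\\
&=\psi_2(\bv_1,\bv_2)-\tfrac12\|\zeta_X(x)\|^2+R_3(hw)/h^2.
\end{split}
\end{equation}
The first line shows that $E$ is smooth and is $O(\br{w}^2)$. It also shows that
a derivative of $E$ of order $r\ge1$ in $h$, and of any order in $\zeta$, is
$O(\br{w}^{r+2})$, hence $O(\br{w}^{3r})$. By the second line, the derivatives of
positive order in $\zeta$ alone are $O(\br{\zeta}+|h|\,\|w\|^2)$, hence
$O(\br{\zeta}^2)$. Freeness gives $\|\zeta_X(x)\|^2\ge4c'\|\zeta\|^2$ for some
$c'>0$, and $\|h\zeta\|$ is as small as we please on the support of
$\varrho(e^{h\zeta})$. Therefore, on that support,
$$
\Re E\le-2c'\|\zeta\|^2+O\big(|h|\,\|\zeta\|^3+|h|\,\|\bv\|^3\big)
\le-c'\|\zeta\|^2+O(1).
$$
Now $F$ is $e^{uE}$ times a smooth function of $(hw,h^2,u)$. By the Leibniz rule,
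every Schwartz seminorm in $\zeta$ of $\partial_h^r\partial_u^lF$ is
$O(\br{\bv}^{3(r+l)})$. The Fourier transform is continuous on the Schwartz
space, so the same holds for $\partial_h^r\partial_u^l\widehat F$.

On the support of $\beta(hq)$ we have $\|q\|\le\|Q\|$ and
$\kappa(hq)/h=O(\|q\|)$, and so also $\tau=O(\|Q\|)$. Moreover $Q$, $u(hq)$ and
$\beta(hq)$ are smooth in $h$, with derivatives bounded by polynomials in
$(q,\tau)$. Hence the $N$-th derivative in $h$ of the integrand in (\ref{eq:I})
is $O(\br{\bv}^{3N}\br{\tau}^{-L}\br{q}^{-4})$. Differentiation under the
integral sign proves Step \ref{step:smooth}.

\begin{step}\label{step:coefficients}
We have $\partial_h^jI(0,\tau,\bv)=j!\,P_j(x;\tau,\bv)\,I(0,\tau,\bv)$, with
$P_j$ as in the Theorem, and
$$
I(0,\tau,\bv)=\frac{(\pi\lambda)^{1/2-d}}{\sqrt2\,\pi\,\lambda\|\bn\|\,\sigma}\;
e^{\frac1\lambda\left(\psi_2(\bv_1,\bv_2)-\frac{\tau^2}{2\sigma^2}\right)}.
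$$
\end{step}

At $h=0$ we have $Q=q-\tau n/\lambda$, and $F$ is the Gaussian
$$
F_{0,u,\bv}(\zeta)=(u/\pi)^d\,e^{u\psi_2(\bv_1,\bv_2)-u\|\zeta_X(x)\|^2/2}.
$$
By (\ref{eq:origin}) and Fourier inversion on $n^\perp$,
\begin{align*}
I(0,\tau,\bv)&=\frac{\beta(0)}{2\pi}\int_{\mathbb{R}}
e^{\imath t\tau/\lambda}\,F_{0,1/\lambda,\bv}(tn)\,\dd t\\
&=\frac{e^{\psi_2(\bv_1,\bv_2)/\lambda}}{2\pi\,\lambda\|\bn\|\,(\pi\lambda)^d}
\int_{\mathbb{R}}e^{(\imath t\tau-\sigma^2t^2/2)/\lambda}\,\dd t,
\end{align*}
which is the stated value.

By (\ref{eq:E}), at $h=0$ the derivative $\partial_h^r\partial_u^lF$ is
$F_{0,u,\bv}$ times a polynomial in $(\zeta,\bv)$ of degree at most $3(r+l)$. The
$h$-derivatives of $Q$, $u(hq)$ and $\beta(hq)$ at $h=0$ are polynomials in
$(q,\tau)$. Both the Fourier transform and integration in $q$ send polynomial
multiples of a Gaussian to polynomial multiples of its image. Hence $P_j$ is a
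polynomial in $(\tau,\bv)$, of degree at most $3j$ in $\bv$. Its coefficients are
bounded in $x$, and for $\bv=0$ all the data are smooth in $x$. Finally, changing
the signs of $\zeta$ and $q$ gives $I(-h,-\tau,-\bv)=I(h,\tau,\bv)$, so $P_j$ has
parity $(-1)^j$. This proves Step \ref{step:coefficients}.

The Theorem is now Taylor's formula for $I(\cdot,\tau,\bv)$ on the interval
$[0,k^{-1/2}]$. The term $O(k^{-\infty})$ in Step \ref{step:formula} is absorbed
by the remainder, since $\tau=O(\sqrt k)$.
\end{proof}

\section{Proof of Theorem \ref{thm:decay}}\label{sec:decay}

\begin{proof}
Let $r=\dist(x,G\cdot y)>0$. By (\ref{eq:parametrix}) and (\ref{eq:psi}), we have
$\|f_{x,y}\|_{\mathcal{C}^{2N}}=O(r^{-2(d+1+2N)})$. Then (\ref{eq:smooth}) gives
$$
\Pi_{k\bn}(x,y)=O\big(k^{d+2}\,(kr^2)^{-(d+1+2N)}\big)
$$
for every $N$, which settles the first range.

In the second range we avoid the stabilizers by using positivity. Take
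$\varrho=\varrho_0*\varrho_0$, where $\varrho_0$ is a smooth real class function
of integral $1$, invariant under inversion and supported near the identity. In
the expansion of $\varrho$ in irreducible characters, all coefficients are
non-negative, and that of the trivial character is $1$. A product of characters
is a sum of irreducible characters, so
$\varrho\,\chi_{k\bn}=\sum_{\bg}c_{\bg}\chi_{\bg}$ in $\mathcal{C}^\infty(G)$,
with $c_{\bg}\ge0$ and $c_{k\bn}\ge1$. Hence
$$
\cL_k(\varrho f_{x,x})=d_{k\bn}\sum_{\bg}\frac{c_{\bg}}{d_{\bg}}\,\Pi_{\bg}(x,x)
\ge\Pi_{k\bn}(x,x).
$$
We estimate the left hand side by (\ref{eq:integral}) and Lemma \ref{lem:parts},
with $x_0=x$. On a compact subset of $X\setminus X_{\cO}$, (\ref{eq:far}) holds
for all $(u,\eta)$ with a fixed $c$, so $\Pi_{k\bn}(x,x)=O(k^{-\infty})$. On all
of $X$, (\ref{eq:far}) holds for large $u$, and $K_k=O(1)$ for bounded $u$, so
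$\Pi_{k\bn}(x,x)=O(k^{d+3})$. The second range now follows from
\begin{equation}\label{eq:cs}
|\Pi_{k\bn}(x,y)|^2\le\Pi_{k\bn}(x,x)\,\Pi_{k\bn}(y,y).
\end{equation}

For the third range, we differentiate $\delta=\br{\Phi,n}$. Since $n$ moves in an
adjoint orbit and commutes with $\Phi$, we have $\br{\Phi,\dd n}=0$. Thus
$\dd_m\delta=2\,\omega_m((n_m)_M,\cdot)$ by (\ref{eq:moment}), and
\begin{equation}\label{eq:gradient}
\|\dd\delta\|=2\sigma>0\quad\text{on }M_{\cO}.
\end{equation}
So $M_{\cO}$ is a smooth hypersurface, and near it $|\delta(m)|$ is comparable to
$\dist(x,X_{\cO})$. Theorem \ref{thm:main} with $N=0$ gives
$\Pi_{k\bn}(x,x)=O(k^{d-1/2}\br{\sqrt k\,\delta}^{-L})$ on $U$, for every $L$.
We conclude by (\ref{eq:cs}) near $X_{\cO}$, and by the second range elsewhere.
\end{proof}

\section{Proof of Theorem \ref{thm:dimension}}

\begin{proof}
By Theorem \ref{thm:decay}, only a small neighborhood of $M_{\cO}$ matters. By
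(\ref{eq:gradient}), we may identify it with a product
$M_{\cO}\times(-\delta_0,\delta_0)$ on which $\delta$ is the second coordinate.
Along $M_{\cO}$ the volume density of $M$ is then
$\dd V_{M_{\cO}}\,\dd\delta/(2\sigma)$. Insert Theorem \ref{thm:main} with
$\bv=0$ and $L=2$, substitute $\delta=\tau/\sqrt k$, and expand the smooth
functions of $\delta$ by Taylor's formula. This gives an expansion in descending
powers of $k^{1/2}$, with leading term
$$
\frac1{\sqrt k}\int_{M_{\cO}}
\frac{(k/\pi\lambda)^{d-1/2}}{\sqrt2\,\pi\,\|\Phi\|\,\sigma}
\left(\int_0^{+\infty}e^{-\tau^2/(2\lambda\sigma^2)}\,\dd\tau\right)
\frac{\dd V_{M_{\cO}}}{2\sigma}.
$$
The inner integral is $\sigma\sqrt{\pi\lambda/2}$, and the stated formula
follows.

Finally, let $\nu_1+\nu_2\ne0$ and let $m$ be near $M_{\cO}$. The diagonals of
the conjugates of $-\imath\,\Phi(m)$ fill the segment from $(\mu_1,\mu_2)$ to
$(\mu_2,\mu_1)$. Since $\mu_1+\mu_2$ has the sign of $\nu_1+\nu_2$, this segment
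can meet the line $\mathbb{R}\cdot\bn$ only in $\mathbb{R}_+\cdot\bn$. The scalar
products of its endpoints with $\bn_\perp$ are $\delta\,\|\bn\|$ and
$\lambda\,(\nu_1^2-\nu_2^2)+O(\delta)$. It misses the line exactly when these
have the same sign. So, near $M_{\cO}$, the outer region is
$\{(\nu_1+\nu_2)\,\delta>0\}$.
\end{proof}

\end{document}
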